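\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\GE}{\Gamma_{\rm E}}
\newcommand{\aeff}{\alpha_{\rm eff}}

\begin{document}

\title{Coherent-incoherent transition of a qubit in a structured bath: exact threshold and high-$Q$ transition line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The zero-temperature susceptibility of a qubit coupled to a Lorentzian bath is studied without variational or rotating-wave approximations. Shiba's relation is extended by one order: the curvature of $S(\omega)=\chi''(\omega)/\omega$ at $\omega=0$ is expressed through thermodynamic coefficients, for any detuning and damping. In the scaling limit the curvature is obtained in closed form. The inelastic peaks merge at $\alpha_*=0.3266\ldots$, and not at the commonly quoted value $1/3$. For a meter of frequency $\Omega$ and weak damping $\Gamma$, the transition lies at $\alpha_c=\alpha_*/2+(\alpha_*^2/4+4\Gamma^2\Delta^2/\Omega^2)^{1/2}$, and the first correction in $\Gamma$ is also derived. This line rises smoothly through the resonance $\Delta=\Omega$.
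\end{abstract}

\maketitle

\section{Introduction}

A superconducting qubit is seldom damped by a featureless environment. When it is read out by a dc-SQUID or coupled to a lossy resonator, the noise reaches it through a single damped mode. The system is then a spin-boson model \cite{Leggett} with the spectral density \cite{Garg}
\begin{equation}\label{J}
J(\omega)=\frac{2\alpha\omega\Omega^4}{(\Omega^2-\omega^2)^2+(2\pi\Gamma\omega\Omega)^2}.
\end{equation}
A basic question is how large $\alpha$ can be before coherent tunnelling is lost. Two inequivalent criteria are in use \cite{Egger}. One asks whether the non-equilibrium correlation function $P(t)$ oscillates. The other, which we adopt, asks whether $S(\omega)=\chi''(\omega)/\omega$ has two inelastic peaks or one quasi-elastic peak around $\omega=0$.

Huang and Zheng \cite{HZ} applied the second criterion to Eq.~(\ref{J}), using perturbation theory after a unitary transformation. They found $\alpha_c\approx1/2$ off resonance and a sudden drop near resonance, for example $\alpha_c=0.156$ at $\Delta/\Omega=1.1$, $\Gamma=0.02$. The approach was later extended to a biased qubit and compared with path-integral numerics \cite{Gan,HZN}. More recently, Monte Carlo and matrix-product-state calculations established a localization transition in this model and displayed the loss of coherence that precedes it \cite{DeF,Pirozzi}. Reference \cite{DeF} also pointed out that the jumps produced by polaron-type variational methods are artifacts. We know of no controlled formula for $\alpha_c$.

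Even the Ohmic limit has not been settled analytically. The numerical renormalization group gives $\alpha_c\approx0.33$ \cite{Costi}. Lesage, Saleur and Skorik \cite{LSS} observed from the leading terms of a form-factor series that the peak disappears at $\alpha=1/3$, and remarked that they had no proof. That value has since become the standard one.

In this paper we obtain three results. The first is an exact criterion for $\alpha_c$ in terms of static quantities, Eq.~(\ref{shiba2}). The second is the exact threshold in the scaling limit, Eq.~(\ref{Phi}), which differs from $1/3$. The third is the transition line of the structured bath, Eqs.~(\ref{off}), (\ref{line}) and (\ref{adiab}). The derivations are those of quantum impurity field theory, and we do not claim operator-theoretic rigor. They use two established inputs: the local Fermi-liquid description of the delocalized phase \cite{Nozieres,LS}, and the exact free energy of Bazhanov, Lukyanov and Zamolodchikov (BLZ) \cite{BLZ}. The description of the infrared theory by the BLZ conserved charges is due to Lesage and Saleur \cite{LS}.

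Section \ref{model} defines the model, and Sec.~\ref{scat} introduces the scattering operator of the bath. The susceptibility and the extension of Shiba's relation are derived in Sec.~\ref{susc}. The transition point is determined in Sec.~\ref{trans}.

\section{Qubit-Meter-Environment Hamiltonian}\label{model}

With $\hbar=k_B=1$, the qubit and the meter are described by
\begin{equation}\label{Rabi}
H_R=-\frac{\Delta}{2}\sigma_x+\frac{\epsilon}{2}\sigma_z+\Omega B^\dagger B+g\sigma_z(B+B^\dagger).
\end{equation}
The coordinate $B+B^\dagger$ is coupled, with the usual counterterm, to an Ohmic bath of spectral density $\Gamma\omega$. The bias $\epsilon$ serves only as a probe. Diagonalizing the oscillators gives \cite{Garg}
\begin{equation}\label{H}
H=-\frac{\Delta}{2}\sigma_x+\int_0^\infty\! dk\,k\,b_k^\dagger b_k
+\frac{\sigma_z}{2}\Big[\epsilon+\int_0^\infty\! dk\sqrt{J(k)}\,(b_k+b_k^\dagger)\Big],
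\end{equation}
with $[b_k,b_{k'}^\dagger]=\delta(k-k')$ and $\alpha=8\Gamma g^2/\Omega^2$. We write
\begin{equation}
J(\omega)=2\alpha\omega f^2(\omega),\qquad f^2=1+s\omega^2+O(\omega^4),\qquad s=\frac{2-4\pi^2\Gamma^2}{\Omega^2}.
\end{equation}
Sections \ref{scat} and \ref{susc} hold for any bath with a smooth, even $f$.

In terms of the free bath current
\begin{equation}
j(t)=\int_0^\infty dk\sqrt{k}\,\big(b_ke^{-ikt}+b_k^\dagger e^{ikt}\big),
\end{equation}
the field acting on $\sigma_z/2$ is $h(t)=\epsilon+\sqrt{2\alpha}\,f(i\partial_t)j(t)$. A bias is therefore the same as a shift of $j$ by
\begin{equation}\label{j0}
j_0=\epsilon/\sqrt{2\alpha}.
\end{equation}

At $T=\epsilon=0$ let
\begin{equation}
\chi(\omega)=i\int_0^\infty dt\,e^{i\omega t}\langle[\sigma_z(t),\sigma_z]\rangle,\qquad \chi_0=\chi(0),
\end{equation}
and expand
\begin{equation}
S(\omega)=S(0)\,[1+K\omega^2+O(\omega^4)].
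\end{equation}
A structured bath always puts some spectral weight near $\Omega$, so the criterion must refer to the neighborhood of $\omega=0$. The qubit is coherent if $K>0$ and incoherent if $K<0$. The transition point $\alpha_c$ is the zero of $K$.

\section{Scattering Operator}\label{scat}

Let $U$ be the unitary operator that maps incoming bath states to outgoing ones. Let $r(\omega)$ be its diagonal element for one boson of frequency $\omega$. The Heisenberg equation gives
\begin{equation}
b_k^{\rm out}=b_k^{\rm in}-\frac{i}{2}\sqrt{J(k)}\int dt\,e^{ikt}\sigma_z(t).
\end{equation}
A weak incoming amplitude $\beta_k$ induces
$\langle\sigma_z(t)\rangle=-\frac12\int dk\sqrt{J(k)}\,\chi(k)\beta_ke^{-ikt}+{\rm c.c.}$
Substituting this, we recover the known exact relation \cite{LSS,LeHur,Goldstein,BG}
\begin{equation}\label{r}
r(\omega)=1+\frac{i\pi}{2}J(\omega)\chi(\omega),\qquad\text{so that}\qquad
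S(\omega)=\frac{1-{\rm Re}\,r(\omega)}{\pi\alpha\,\omega^2f^2(\omega)}.
\end{equation}

In the delocalized phase the spin is screened at low energy. What remains is the free bath with a local perturbation $\delta H=-\rho/2\pi$ \cite{Nozieres,LS}. The bath enters Eq.~(\ref{H}) only through $h(t)$, so $\rho$ is a polynomial in $j+j_0$ and its time derivatives. Spin-flip symmetry makes this polynomial even. Up to total derivatives, the complete list of terms through dimension six is
\begin{equation}\label{rho}
\rho=\;:\frac a2 j^2+\frac{A_4}{4}j^4+B_4\,\dot j^2+\frac{A_6}{8}j^6+C_6\,j^2\dot j^2+B_6\,\ddot j^2:\;,
\end{equation}
where $j$ stands for $j+j_0$ and the colons denote normal ordering.

The first term is a pure time delay $a$, because $\int dt:j^2:/4\pi$ is the bath Hamiltonian. It amounts to lengthening the line on which the bosons travel, and so does not mix with the other terms. Those may be treated to first order, since their second order starts at dimension seven. Hence, through dimension six,
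\begin{equation}\label{UF}
U=e^{i\Theta},\qquad \Theta=\int\frac{dt}{2\pi}\rho(t),\qquad
F(T,\epsilon)-F(0,0)=-\frac{\langle\rho\rangle_T}{2\pi},
\end{equation}
where $F$ is the impurity free energy. The same coefficients thus govern both scattering and thermodynamics.

With $\vartheta=2\pi T$, the Bose integrals give the thermal contractions
\begin{equation}
\langle:j^2:\rangle=\frac{\vartheta^2}{12},\qquad
\langle:\dot j^2:\rangle=\frac{\vartheta^4}{120},\qquad
\langle:\ddot j^2:\rangle=\frac{\vartheta^6}{252},\qquad \langle:j\dot j:\rangle=0 .
\end{equation}
Wick's theorem then yields
\begin{align}
\langle\rho\rangle_T={}&a\Big(\frac{j_0^2}{2}+\frac{\vartheta^2}{24}\Big)
+A_4\Big(\frac{j_0^4}{4}+\frac{j_0^2\vartheta^2}{8}+\frac{\vartheta^4}{192}\Big)+B_4\frac{\vartheta^4}{120}\nonumber\\
&+A_6\Big(\frac{j_0^6}{8}+\frac{5j_0^4\vartheta^2}{32}+\frac{5j_0^2\vartheta^4}{128}+\frac{5\vartheta^6}{4608}\Big)
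+C_6\Big(j_0^2+\frac{\vartheta^2}{12}\Big)\frac{\vartheta^4}{120}+B_6\frac{\vartheta^6}{252}.\label{wick}
\end{align}
All six coefficients can be read off from $F$. In particular, $\chi_0=-4\partial_\epsilon^2F$ gives
\begin{equation}
a=\pi\alpha\chi_0 ,
\end{equation}
in agreement with the first order of Eq.~(\ref{r}).

\section{Susceptibility and Higher-Order Shiba Relation}\label{susc}

Only the bilinear terms of $\rho$ have diagonal one-boson elements. The mean of $\Theta$ in a one-boson state is therefore
\begin{equation}
\langle\Theta\rangle=a\omega+2B_4\omega^3+2B_6\omega^5+O(\omega^7).
\end{equation}
Bilinears of odd dimension are total derivatives, so no even powers occur. The $j^4$ term contains
$A_4\int\sqrt{kk_1k_2k_3}\,\delta(k_1+k_2+k_3-k)\,b_{k_1}^\dagger b_{k_2}^\dagger b_{k_3}^\dagger b_k$,
which splits one boson into three. It gives the leading variance,
\begin{equation}
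\langle\Theta^2\rangle-\langle\Theta\rangle^2=3!\,A_4^2\,\omega\int d^3k\;k_1k_2k_3\,\delta(k_1+k_2+k_3-\omega)=\frac{A_4^2\omega^6}{20}.
\end{equation}
Now define
\begin{equation}
y=\pi\alpha\chi_0\omega,\qquad b=\frac{2B_4}{a^3},\qquad d=\frac{2B_6}{a^5},\qquad p=\frac{A_4}{a^3}.
\end{equation}
Expanding ${\rm Re}\,r=\langle\cos\Theta\rangle$ in Eq.~(\ref{r}), we find $S(0)=\pi\alpha\chi_0^2/2$, which is Shiba's relation \cite{Shiba}, and
\begin{equation}\label{Sexp}
f^2(\omega)\frac{S(\omega)}{S(0)}=1+\Big(2b-\frac1{12}\Big)y^2
+\Big(b^2-\frac b3+\frac1{360}+2d+\frac{p^2}{20}\Big)y^4+O(y^6).
\end{equation}

Write the static susceptibility as $\chi_0+\chi_2T^2+\cdots$ and the impurity specific heat as $\gamma_1T+\gamma_3T^3+\cdots$. Equation (\ref{wick}) gives
\begin{equation}
\chi_2=\frac{\pi A_4}{\alpha},\qquad \gamma_3=\pi^3\Big(\frac{A_4}{2}+\frac{4B_4}{5}\Big).
\end{equation}
We solve for $B_4$ and insert it in $K=4B_4/a-a^2/12-s$. The result is
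\begin{equation}\label{shiba2}
\boxed{\;K=\frac{5\gamma_3}{\pi^4\alpha\chi_0}-\frac{5\chi_2}{2\pi^2\chi_0}-\frac{(\pi\alpha\chi_0)^2}{12}-s\;}
\end{equation}
This holds throughout the delocalized phase, for any $\Delta/\Omega$ and $\Gamma$, and does not use integrability. It is analogous to the higher-order Fermi-liquid relations of the Anderson model \cite{Mora,Oguri}. It fixes $\alpha_c$ from equilibrium data, with no analytic continuation to real frequency.

As a check, let $\alpha\to0$. Each mode then acquires the phase $\theta=\pi J\chi/2$ with $\chi=\chi_0/(1-\omega^2/\Delta^2)$. The free energy is $-\int d\omega\,\theta(\omega)/[2\pi(e^{\omega/T}-1)]$, so $\gamma_3=\frac25\pi^4\alpha\chi_0(s+\Delta^{-2})$, while $\chi_2=O(\alpha)$. Equation (\ref{shiba2}) gives $K=s+2/\Delta^2$, as required by the perturbative form $S\propto f^2/(\Delta^2-\omega^2)^2$.

\section{The Coherent-Incoherent Transition}\label{trans}

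\subsection{Scaling limit}

When the renormalized tunnelling scale $\Lambda$ is far below all bath scales, we may put $f=1$. The partition function is then a Coulomb gas of spin flips. It coincides with the vacuum eigenvalue of the BLZ transfer operator \cite{BLZ,FLS}, with their $\beta^2$ equal to $\alpha$ and their momentum equal to $i\epsilon/4\pi T$.

We denote Euler's Gamma function by $\GE$ and set
\begin{equation}
\xi=\frac{\alpha}{1-\alpha},\qquad w=\alpha+\frac1\alpha-3 .
\end{equation}
Equations (66) and (67) of Ref.~\cite{BLZ} give the asymptotic series
\begin{gather}
F(T,\epsilon)-F(0,0)\simeq T\sum_{n\ge1}\kappa_n\Big(\frac{\vartheta}{\Lambda}\Big)^{2n-1}I_{2n-1},\label{BLZ}\\
\kappa_n=\frac{\sqrt\pi\,\alpha^n}{(1-\alpha)\,n!}\,
\frac{\GE\big((n-\frac12)(1+\xi)\big)}{\GE\big(1+(n-\frac12)\xi\big)},
\end{gather}
where the overall scale has been absorbed in $\Lambda$. BLZ work at $\alpha<1/2$, and Ref.~\cite{LS} obtains the same coefficients for $1/2\le\alpha<1$. By Eq.~(40) of Ref.~\cite{BLZ},
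\begin{align}
I_1&=\delta-\frac{c}{24},\qquad I_3=\delta^2-\frac{c+2}{12}\delta+\frac{c(5c+22)}{2880},\nonumber\\
I_5&=\delta^3-\frac{c+4}{8}\delta^2+\frac{(c+2)(3c+20)}{576}\delta-\frac{c(3c+14)(7c+68)}{290304}.
\end{align}
Here $c=-5-6w$ and $\delta=q+(c-1)/24$, with $q=-j_0^2/2\vartheta^2$. In terms of $q$ and $w$,
\begin{align}
I_1&=q-\frac1{24},\qquad I_3=q^2-\frac q4+\frac1{192}-\frac{w}{240},\nonumber\\
I_5&=q^3-\frac58q^2+\frac{19-4w}{192}\,q-\frac{181-148w+96w^2}{96768}.
\end{align}

Comparing Eq.~(\ref{BLZ}) with Eqs.~(\ref{UF}) and (\ref{wick}) gives nine equations for six unknowns. They are consistent, and their solution is
\begin{gather}
a=\frac{\kappa_1}{\Lambda},\qquad A_4=-\frac{\kappa_2}{\Lambda^3},\qquad B_4=-\frac w2A_4,\nonumber\\
A_6=\frac{\kappa_3}{\Lambda^5},\qquad C_6=\frac54(1-w)A_6,\qquad B_6=\frac{12w^2-8w-1}{48}A_6 .
\end{gather}
The parameters of Eq.~(\ref{Sexp}) are therefore
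\begin{equation}\label{bpd}
b=w\frac{\kappa_2}{\kappa_1^3},\qquad p=-\frac{\kappa_2}{\kappa_1^3},\qquad
d=\frac{12w^2-8w-1}{24}\,\frac{\kappa_3}{\kappa_1^5}.
\end{equation}
With $\Phi=24b$, the curvature is $K=(\pi\alpha\chi_0)^2(\Phi-1)/12$, where
\begin{equation}\label{Phi}
\boxed{\;\Phi(\alpha)=\frac{12(1-3\alpha+\alpha^2)(1-\alpha)^2}{\pi\alpha^2}\,G(\xi),\qquad
G(\xi)=\frac{\GE(\frac32+\frac{3\xi}2)\,\GE^3(1+\frac\xi2)}{\GE(1+\frac{3\xi}2)\,\GE^3(\frac12+\frac\xi2)}\;}
\end{equation}

The equation $\Phi=1$ has exactly one root $\alpha_*$ in $(0,1)$. To see this, note that $\Phi\to\infty$ as $\alpha\to0$, and that $\Phi\le0$ for $\alpha\ge\alpha_1=(3-\sqrt5)/2$. For $\alpha<\alpha_1$,
\begin{equation}
\frac{d\ln\Phi}{d\alpha}=-\frac{3-2\alpha}{1-3\alpha+\alpha^2}-\frac{2}{\alpha(1-\alpha)}+\frac{1}{(1-\alpha)^2}\frac{d\ln G}{d\xi},
\end{equation}
and, with $\psi$ the digamma function,
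\begin{equation}
\frac{d\ln G}{d\xi}=\frac32\Big[\psi\big(\tfrac32+\tfrac{3\xi}2\big)-\psi\big(1+\tfrac{3\xi}2\big)+\psi\big(1+\tfrac\xi2\big)-\psi\big(\tfrac12+\tfrac\xi2\big)\Big].
\end{equation}
The difference $\psi(z+\frac12)-\psi(z)$ decreases with $z$, so $d\ln G/d\xi$ is at most its value $3$ at $\xi=0$. The last term of $d\ln\Phi/d\alpha$ is thus below $3/(1-\alpha_1)^2<8$, while $2/[\alpha(1-\alpha)]\ge8$. Hence $\Phi$ is strictly decreasing on $(0,\alpha_1)$, which proves the claim.

At $\alpha=1/3$ the reflection formula for $\GE$ gives
\begin{equation}\label{third}
\Phi(1/3)=\frac{5\,\GE^8(1/4)}{576\,\pi^5}=0.84693<1 .
\end{equation}
So $\omega=0$ is already a strict local maximum of $S$ at $\alpha=1/3$. Near that point $\ln G$ has the $\xi$-derivatives $56/5-3\pi=1.7752$ and $-1.4737$. These give $\Phi(0.3266)=1.0006$ and $\Phi(0.3267)=0.9982$, so that
\begin{equation}
\alpha_*=0.3266\ldots,\qquad \Phi'(\alpha_*)\approx-23.6 .
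\end{equation}

At $\alpha_*$ we have $b=1/24$ and $w\approx0.388$. The $y^4$ coefficient in Eq.~(\ref{Sexp}) is then $-3/320+1/(11520w^2)+2d$. It is negative because $d<0$, and its value is about $-0.0139$. The two inelastic peaks therefore merge continuously. Just below $\alpha_*$ they sit at $\pm\omega_p$, with
\begin{equation}
\pi\alpha\chi_0\,\omega_p\approx8.4\sqrt{\alpha_*-\alpha}.
\end{equation}

Three independent checks are available.

(i) As $\alpha\to0$, Eq.~(\ref{bpd}) gives $b\simeq(2\pi\alpha)^{-2}$ and $d\simeq b^2$, and $y=2\pi\alpha\omega/\Delta$. Equation (\ref{Sexp}) becomes $1+2\omega^2/\Delta^2+3\omega^4/\Delta^4$. This is the expansion of $(1-\omega^2/\Delta^2)^{-2}$.

(ii) At $\alpha=1/2$ we have $(\kappa_1,\kappa_2,\kappa_3)=(2,\frac23,\frac8{15})$, so $b=-\frac1{24}$, $p=-\frac1{12}$ and $d=\frac1{240}$. Equation (\ref{Sexp}) becomes $1-y^2/6+13y^4/480$. The free-fermion solution \cite{LSS} is
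\begin{equation}
\frac{S(\omega)}{S(0)}=\frac{2[\ln(1+z^2)+z\arctan z]}{z^2(z^2+4)}=1-\frac23z^2+\frac{13}{30}z^4+\cdots,\qquad z=\frac y2 .
\end{equation}
The two agree, including the contribution of the three-boson process.

(iii) At $\alpha=1/3$ the form-factor expansion \cite{LSS,BG} writes $r$ as an average of products of one-particle reflection amplitudes. The weights are positive and sum to one. Consider a particle that carries a fraction $v$ of the energy. By Eqs.~(15), (16) and (18) of Ref.~\cite{LSS}, its reflection phase is $vy+v^3y^3/24+\cdots$ for a breather and $vy-v^3y^3/12+\cdots$ for a soliton or antisoliton. Hence
\begin{equation}
\Phi(1/3)=\Big\langle\sum_{\rm breathers}v^3-2\sum_{\rm solitons}v^3\Big\rangle .
\end{equation}
The quantity averaged equals $1$ for a single breather and is smaller for every other state. The two-soliton weight is nonzero, so $\Phi(1/3)<1$, in agreement with Eq.~(\ref{third}) and without using Eq.~(\ref{BLZ}). This also explains the value $1/3$: the dominant one-breather term, taken alone, has exactly zero curvature there.

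\subsection{Off-resonance case: $\Delta\ll\Omega$}

To return to the structured bath we use the standard two-state reduction \cite{Leggett}. Suppose that the system has two mirror-image wells with $\langle\sigma_z\rangle=\pm m$, and that tunnelling between them is much slower than the motion within a well. After the fast modes are eliminated, a pseudospin $\tilde\sigma$ labels the well. The slow part of $h$ couples to it as $mh\tilde\sigma_z/2$. We obtain an Ohmic model with
\begin{equation}\label{aeff}
\aeff=\alpha m^2,
\end{equation}
whose tunnelling operator has scaling dimension $\aeff$.

The other terms allowed by symmetry are irrelevant. Up to total derivatives, the lowest are $j^2$ (dimension $2$), the two-derivative descendants of the tunnelling operator (dimension $2+\aeff$), and $\tilde\sigma_z\ddot j$ (dimension $3$). At frequencies of order $\Lambda$ the first gives a relative correction $O(\Lambda/\Omega)$, and the others give $O(\Lambda^2/\Omega^2)$. Since $\Phi'(\alpha_*)\ne0$, the transition is at
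\begin{equation}\label{cond}
\alpha m^2=\alpha_* ,
\end{equation}
up to errors of the same orders. It remains to find $m$.

For $\Delta\ll\Omega$ at fixed $\Gamma$, expand the partition function in spin flips. The flips carry alternating charges $e_i=\pm1$, and each pair contributes a factor $\exp[e_ie_jQ(|\tau_i-\tau_j|)]$, where
\begin{equation}
Q(\tau)=\int_0^\infty d\omega\,\frac{J(\omega)}{\omega^2}\big(1-e^{-\omega\tau}\big)=2\alpha\ln\frac{\tau}{\tau_0}+O(\tau^{-2}).
\end{equation}
The large-$\tau$ form defines $\tau_0$. The logarithm is already contained in the scaling theory. What must be eliminated is the short-ranged remainder
\begin{equation}
D(\tau)=e^{-Q(\tau)}-(\tau_0/\tau)^{2\alpha}.
\end{equation}
In a domain of spin $\sigma$, a close pair of flips has the excess weight $(\Delta^2/4)D(\tau)e^{\sigma h\tau}$. The part linear in $h$ changes the energy $\sigma h/2$ into $m\sigma h/2$, with
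\begin{equation}\label{M}
m=1-\frac{\Delta^2}{2}M+O(\Delta^4),\qquad M(\alpha,\Gamma)=\int_0^\infty\tau D(\tau)\,d\tau .
\end{equation}
The integral converges at both ends for $0<\alpha<1$. Clusters of three flips only rescale $\Lambda$, which drops out of the criterion.

Here the coefficient of $j^2$ is itself $O(\Delta^2)$, so the leading error in Eq.~(\ref{cond}) is $O(\Lambda^2/\Omega^2)$, with $\Lambda\propto\Delta^{1/(1-\alpha_*)}$. Thus, for any $\Gamma$,
\begin{equation}\label{off}
\alpha_c=\alpha_*\big[1+\Delta^2M(\alpha_*,\Gamma)\big]+O\big((\Delta/\Omega)^{2/(1-\alpha_*)}\big).
\end{equation}
The exponent of the error is about $2.97$.

\subsection{Resonance and beyond: $\Gamma\ll1$}

Now let $\Gamma\to0$ at fixed $\alpha>0$, and define
\begin{equation}
E_r=\frac{4g^2}{\Omega}=\frac{\alpha\Omega}{2\Gamma},\qquad
\eta=\frac{\Omega}{E_r}=\frac{2\Gamma}{\alpha},\qquad
x=\frac{\Gamma\Delta}{\Omega},\qquad
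u=\frac{\Delta}{E_r}=\frac{2x}{\alpha}.
\end{equation}
We allow any bounded $x$. This includes the resonance $\Delta=\Omega$, as well as detunings up to $\Delta/\Omega\sim1/\Gamma$.

The meter coordinate $Z=2g(B+B^\dagger)$ has mass $1/(2E_r\Omega^2)$. It moves in the familiar adiabatic potential of the Rabi model \cite{Ashhab,Hwang},
\begin{equation}
V(Z)=\frac{Z^2}{4E_r}-\frac W2,\qquad W=\sqrt{\Delta^2+(\epsilon+Z)^2}.
\end{equation}
In the variables $Z/E_r$ and $\Omega\tau$ the action is proportional to $1/\eta$. Hence $\eta$ is the parameter of the loop expansion.

For $u<1$ and $\epsilon=0$ there are two wells, at $Z=\pm E_rm_0$ with $m_0=\sqrt{1-u^2}$. In a well the spin gap is $W=E_r\gg\Omega$. The barrier action is
\begin{equation}
\frac{1}{2\eta}\int_{-m_0}^{m_0}\big(1-\sqrt{\zeta^2+u^2}\big)\,d\zeta=\frac{m_0-u^2\,{\rm artanh}\,m_0}{2\eta}.
\end{equation}
As $u\to0$ this reduces to the overlap exponent $2g^2/\Omega^2$ of the two displaced oscillators, so it also covers fixed $\Delta/\Omega$. Therefore $\Lambda/\Omega$ is exponentially small in $1/\Gamma$, and Eq.~(\ref{cond}) applies even on resonance. The projection on this doublet was made in Ref.~\cite{Shitara}; here we need the moment $m$ as a function of $u$ and $\eta$.

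In the well with $Z>0$ the energy is $E(\epsilon)=V_{\min}+\Omega_w/2+\cdots$, where
\begin{equation}
\Omega_w^2=\Omega^2\big(1-E_r\Delta^2/W^3\big).
\end{equation}
Higher loops and non-adiabatic terms change $E$ by $O(\eta\Omega)$. Damping changes its $\epsilon$-dependent part by $O(\Gamma\Omega)$. Since $E$ varies with $\epsilon$ on the scale $E_r$, all of these affect $m=-2\,\partial_\epsilon E$ only at order $\Gamma^2$.

Differentiating the stationarity condition $Z/E_r=(\epsilon+Z)/W$ at $\epsilon=0$ gives $d(\epsilon+Z)/d\epsilon=1/m_0^2$, and so $dW/d\epsilon=1/m_0$. It follows that
\begin{equation}
m=m_0-\frac{d\Omega_w}{d\epsilon}+O(\Gamma^2)=m_0-\frac{3\eta u^2}{2m_0^2}+O(\Gamma^2),
\end{equation}
and therefore
\begin{equation}\label{aeff2}
\aeff=\alpha-\frac{4x^2}{\alpha}-\frac{6\Gamma u^2}{\sqrt{1-u^2}}+O(\Gamma^2).
\end{equation}

This can be checked against Eq.~(\ref{M}). For small $\Gamma$ and short times, $Q(\tau)\simeq E_r\tau-E_r\Omega\tau^2/2$. Then $M\simeq(1+3\eta)/E_r^2$ and $m^2\simeq1-u^2(1+3\eta)$, which is the small-$u$ limit of Eq.~(\ref{aeff2}).

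For $u>1$ there is a single well. At leading order in $\eta$ its fluctuations are Gaussian, and
\begin{equation}
\frac1{\chi(\omega)}=\frac\Delta2-\frac{2g^2\Omega}{\Omega^2-\omega^2-2\pi i\Gamma\Omega\omega}.
\end{equation}
This gives
\begin{equation}\label{gauss}
S(\omega)\propto\frac{1}{[\Omega^2(1-1/u)-\omega^2]^2+(2\pi\Gamma\Omega\omega)^2},
\end{equation}
so $K>0$ exactly when $1-1/u>2\pi^2\Gamma^2$. For fixed $u>1$ and small $\Gamma$ the qubit is therefore coherent.

\subsection{The transition point $\alpha_c$}

At leading order, $\aeff=\alpha-4x^2/\alpha$ rises monotonically from zero for $\alpha>2x$. Equation (\ref{cond}) thus has a single solution. Solving it with Eq.~(\ref{aeff2}), we obtain
\begin{equation}\label{line}
\boxed{\;\alpha_c=\alpha_0+\frac{6\Gamma u_0^2}{(1+u_0^2)\sqrt{1-u_0^2}}+O(\Gamma^2),\qquad
\alpha_0=\frac{\alpha_*}{2}+\sqrt{\frac{\alpha_*^2}{4}+\frac{4\Gamma^2\Delta^2}{\Omega^2}}\;}
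\end{equation}
where $u_0=2x/\alpha_0<1$. The error is uniform for bounded $x$. The expansion does not describe couplings $\alpha=O(\Gamma)$ or a narrow window around $u=1$. Both regions shrink to zero width as $\Gamma\to0$ and lie below $\alpha_c$.

For a weakly damped meter, $\alpha_c$ increases with $\Delta/\Omega$ and has no feature at resonance. At $\Gamma=0.02$, where $\eta\approx0.12$ on the line, Eq.~(\ref{line}) gives $\alpha_c\approx0.328$ for $\Delta/\Omega=0.5$ and $\alpha_c\approx0.335$ for $\Delta/\Omega=1.1$. Reference \cite{HZ} found about $0.500$ and $0.156$ at these points. The physical reason is that $\alpha\sim\alpha_*$ requires $g\gg\Omega$ when $\Gamma$ is small. The dressed qubit frequency then lies far below $\Omega$, and the bare resonance plays no role. Raising $\Delta$ shortens the moment $m$, which weakens the effective damping.

The other known boundaries of the Ohmic model carry over in the same way. The oscillations of $P(t)$ disappear at $\aeff=1/2$ \cite{Egger,LS98}, and localization sets in at $\aeff=1$ \cite{Leggett}. The corresponding lines follow from Eq.~(\ref{line}) on replacing $\alpha_*$ by $1/2$ and by $1$. In particular, localization occurs at $\alpha=\frac12+(\frac14+4x^2)^{1/2}$ to leading order. This connects the estimate $\alpha\approx1$ of Ref.~\cite{DeF} to the mean-field threshold $4g^2=\Omega\Delta$, which reads $\alpha=2x$.

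Finally, let $\Delta/\Omega\to\infty$ at fixed $\Gamma<1/(\sqrt2\,\pi)$. Then $\eta=u\Omega/\Delta$ is again small, and Eq.~(\ref{gauss}) places the transition in the single-well regime, at
\begin{equation}\label{adiab}
\alpha_c=\frac{2\Gamma\Delta}{\Omega}\big(1-2\pi^2\Gamma^2\big)\big[1+O(\Omega/\Delta)\big].
\end{equation}
For small $\Gamma$ this matches the large-$x$ behavior $\alpha_c\simeq2x$ of Eq.~(\ref{line}).

\section{Conclusion}

We have located the coherent-incoherent transition of a qubit in a Lorentzian bath by relating the scattering of slow bosons to the free energy. For arbitrary parameters, the transition is the zero of the thermodynamic expression (\ref{shiba2}). In the scaling limit it lies at the unique root $\alpha_*=0.3266\ldots$ of $\Phi(\alpha)=1$. The accepted value $1/3$ is close to this root but is not exact. For the structured bath, $\alpha_c$ is given by controlled expansions for small $\Delta/\Omega$, for large $\Delta/\Omega$, and for weak meter damping across the resonance.

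Two questions remain open. We have no closed form for $\alpha_c$ when $\Gamma$ and $\Delta/\Omega$ are both of order one. Also, our criterion concerns the neighborhood of $\omega=0$, and we have not shown that the scaling function $S(\omega)$ decreases at all $\omega>0$ once $\alpha>\alpha_*$.

\end{document}
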